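\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Neuwirth surfaces and spherical 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a spherical 3-manifold with non-cyclic fundamental group, or one of an infinite family of lens spaces that includes $\mathbb{RP}^3$. We show that the Neuwirth conjecture is false in $M$: infinitely many hyperbolic knots in $M$ lie on no closed orientable surface that meets their exterior in a connected essential surface. We deduce that the equivariant form of the conjecture is false in $S^3$. The original conjecture in $S^3$ is not settled here. The proof uses actions on trees.
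\end{abstract}

\section{Definitions and background}

A non-trivial torus knot lies on a torus which meets its exterior in an essential annulus. Neuwirth \cite{N} conjectured in 1963 that every non-trivial knot in $S^3$ lies on a closed surface in the same way. The general existence theorems of Culler and Shalen for essential surfaces in knot exteriors hold in every closed orientable 3-manifold with finite cyclic fundamental group, so it is natural to ask whether the conjecture might hold there too. Here we show that it does not, even when the fundamental group has order two. It also fails in the Poincar\'e homology sphere.

Throughout, $M$ is a closed orientable 3-manifold and $E(K)$ is the exterior of a knot $K \subset M$. We do not distinguish between the two orientations of a manifold.

\begin{definition}
A properly embedded orientable surface $S \subset E(K)$ with boundary is \emph{essential} if it is incompressible, boundary-incompressible and not boundary-parallel. Its \emph{number of sheets} is the geometric intersection number of $\partial S$ with a meridian of $K$.
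\end{definition}

\begin{definition}
A \emph{Neuwirth surface} for $K$ is a closed orientable surface $F \subset M$ containing $K$ such that $F \cap E(K)$ is connected and essential.
\end{definition}

If $H_1(M)$ is finite then $F$ separates $M$, so $F \cap E(K)$ is a connected, separating, essential surface with two sheets. The \emph{Neuwirth conjecture} says that every non-trivial knot in $S^3$ has a Neuwirth surface. Our results, which are proved in Section \ref{sheets}, are the following.

\begin{theorem} \label{main}
Let $M$ be either
\begin{enumerate}
\item[(a)] a spherical 3-manifold with non-cyclic fundamental group, or
\item[(b)] a lens space $L(mn-1,m)$ with $m,n \geq 1$, other than $S^2 \times S^1$, $S^3$, $L(3,1)$ and $L(5,2)$.
\end{enumerate}
Then $M$ contains infinitely many hyperbolic knots that have no Neuwirth surface.
\end{theorem}

Case (b) includes $\mathbb{RP}^3$ and every $L(k,1)$ with $k \geq 4$. Allowing a bounded number of sheets does not repair the statement for lens spaces.

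\begin{theorem} \label{many}
For each $d \geq 2$, the lens space $L(d^2-2,d-1)$ contains infinitely many hyperbolic knots $K$ such that every connected, separating, essential surface in $E(K)$ with non-empty, non-meridional boundary has at least $2d$ sheets.
\end{theorem}

\begin{corollary} \label{equivariant}
For each odd $k \geq 5$ there is a hyperbolic knot in $S^3$ which is invariant under a free action of $\mathbb{Z}/k$ and has no invariant Neuwirth surface.
\end{corollary}

Culler and Shalen \cite{CS1} proved the weak Neuwirth conjecture, which asks for a separating essential surface with boundary but puts no condition on that boundary. Their proof applies to all hyperbolic knots in rational homology spheres, and so to all the knots above. Their theorem on the diameter of the set of boundary slopes \cite{CS2} concerns knots in manifolds with cyclic fundamental group. By Theorem \ref{main}, no argument valid in either generality can prove the Neuwirth conjecture. By Corollary \ref{equivariant}, neither can a construction that respects the symmetries of the knot.

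In $S^3$ the conjecture is known for many classes, including alternating knots and Montesinos knots; see Ozawa and Rubinstein \cite{OR}, and see \cite{K} for a recent discussion. Most known Neuwirth surfaces are doubles of non-orientable spanning surfaces. The closest earlier negative result is due to Dunfield \cite{D}, who found by computer a hyperbolic knot in $S^3$ with no essential non-orientable spanning surface. He also showed that his knot does have a Neuwirth surface.

Examples are easy to find if either the finiteness of $\pi_1(M)$ or the hyperbolicity of $K$ is dropped. By Hatcher's finiteness theorem \cite{H}, the core of a suitable long Dehn filling has no integral boundary slope. In case (a), the exceptional fibers give examples with Seifert fibered exterior.

\section{The knots} \label{knots}

Our knots have tunnel number one. They are of the kind that Eudave-Mu\~noz calls iterates \cite{EM}, but we describe them by a Heegaard diagram, since we need their groups.

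\begin{definition} \label{types}
Let $p,q,j$ be integers with $q \geq 2$ and $\gcd(j,q)=1$. The triple $(p,q,j)$ has \emph{type A} if $p=-2$ and $2j+q \neq 0$. It has \emph{type B} if $p \geq 2$, $q \geq 4$ and $j=-1$.
\end{definition}

Fix a triple of either type. In the free group $\langle x,u \rangle$ put
$$a = u^jx, \qquad b = u^{j+q}x^{p+1}, \qquad \mu = u^qx^p.$$
All the exponents are non-zero. Note that $\mu$ is conjugate to $ba^{-1}$ and to $a^{-1}b$.

Let $V_x$ and $V_u$ be solid tori with cores $x$ and $u$. Identify the boundary of each with $\mathbb{R}^2/\mathbb{Z}^2$, so that $(1,0)$ and $(0,1)$ represent $x$ and $x^p$ in $V_x$, and represent $u^j$ and $u^q$ in $V_u$. Glue small round disks about the two origins by $v \mapsto -v$. The result is a genus two handlebody $Y$. We use the glued disk as base point, so $\pi_1(Y) = \langle x,u \rangle$.

In each of the two punctured tori, the straight segments from the origin with vectors $(1,0)$, $(1,1)$ and $(0,1)$ give three disjoint oriented arcs, which cut it into two hexagons. The arcs join up into three disjoint simple closed curves on $\partial Y$, and the hexagons join up into two pairs of pants $\Pi$ and $\Pi'$, each adjacent to all three curves. Read from the terminal points of their arcs on $\partial V_x$, the curves represent $a$, $b$ and $\mu$. We denote them by the same letters.

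Let $R$ be the closed geodesic on $\partial V_x$ in the direction $(0,1)$ which passes just to the left of the disk. It represents $x^p$ and misses $\mu$. It crosses $b$ and then $a$, once each, next to the terminal points of their arcs. Twist $R$ a total of $r$ times along $a$ and $s$ times along $b$. With the appropriate directions of twisting, this gives a simple closed curve which misses $\mu$ and represents $x^pb^sa^{-r}$. Let $E_{r,s}$ be the result of attaching a collar to $\partial Y$ and then a 2-handle along this curve. Then
\begin{equation} \label{group}
G_{r,s} = \pi_1(E_{r,s}) = \langle\, x,u \mid a^r = x^pb^s \,\rangle .
\end{equation}
The boundary of $E_{r,s}$ is a torus on which $\mu$ is essential. Filling along $\mu$ gives a closed manifold $M$. The core of the filling is a knot $K_{r,s} \subset M$ with exterior $E_{r,s}$ and meridian $\mu$.

\begin{lemma} \label{ambient}
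Suppose $e = r-s \neq 0$. Then $M$ is the Seifert fibered space over $S^2$ with unnormalized invariants $(p,-1)$, $(q,j)$, $(e,1)$. In type B with $e=1$, it is $L(pq-p-q,\,p-1)$.
\end{lemma}

\begin{proof}
Attach the 2-handle along $\mu$ first. This gives $V_x$ and $V_u$ glued along an annulus of slope $(0,1)$, which is Seifert fibered over the disk with fiber $z = x^p = u^{-q}$. The curves $c_1 = x$ and $c_2 = u^j$ of slope $(1,0)$, together with $c_3 = a^{-1}$, bound a section away from the two cores. The meridians of $V_x$ and $V_u$ are $c_1^pz^{-1}$ and $c_2^qz^j$. On the boundary torus $a$ and $b$ are parallel and $R$ is a fiber, so the remaining 2-handle is attached along $c_3^ez$. This gives the invariants.

If $j=-1$ and $e=1$, then $M$ is surgery on a chain of three unknots with coefficients $-p,-1,-q$. Blowing down the middle one leaves a Hopf link with coefficients $-(p-1)$ and $-(q-1)$, which gives the stated lens space.
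\end{proof}

\begin{lemma} \label{hyperbolic}
If $r$ and $s$ are sufficiently large then $K_{r,s}$ is hyperbolic. Any sequence with $r,s \to \infty$ contains infinitely many distinct knots.
\end{lemma}

This is an application of Thurston's theorems. The proof is in Appendix \ref{app}.

\section{Trees} \label{trees}

For an isometry $g$ of an $\mathbb{R}$-tree, let $\ell(g)$ be its translation length. Let $C(g)$ be its axis if $g$ is hyperbolic, and its fixed set if $g$ is elliptic. We use the following elementary facts; see \cite[Section 1]{CM} and \cite{Se}.

\begin{description}
\item[(T1)] If $P$ and $Q$ lie in the same component of the complement of $C(g)$, then $[P,gQ]$ consists of the shortest path from $P$ to $C(g)$, a segment of length $\ell(g)$, and the image under $g$ of the shortest path from $C(g)$ to $Q$. For every $P$ we have $d(P,gP) = \ell(g)+2d(P,C(g))$.

\item[(T2)] If $g$ and $h$ are elliptic then $\ell(gh) = 2d(C(g),C(h))$. If this is positive, the bridge from $C(h)$ to $C(g)$ runs forward along the axis of $gh$, and each fixed set meets that axis in one point.

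\item[(T3)] If $g$ and $h$ are hyperbolic then so is $gh$, unless they translate in opposite directions along a common non-degenerate segment.

\item[(T4)] Suppose $h$ is hyperbolic and $g$ fixes a point of its axis. Let $f$ and $f'$ be the forward and backward directions of $h$ at that point. Then $\ell(hg)=\ell(h)$ unless $gf=f'$.

\item[(T5)] Some point is moved at most $\max\{\ell(g),\ell(h),\ell(gh)\}$ by both $g$ and $h$. (Take a point of $C(g) \cap C(h)$, or else the midpoint of the bridge.)

\item[(T6)] Put $D_k = d(P,g^kP)$. If $g$ is hyperbolic then $D_k - D_1 = (|k|-1)\ell(g)$ for $k \neq 0$. If $g$ is elliptic then $D_{k \pm l} \leq \max\{D_k,D_l\}$, and in particular $D_k \leq D_1$.
\end{description}

Call an action on a simplicial tree with unit edges \emph{even} if it preserves the two-coloring of the vertices. In an even action, translation lengths are even and fixed sets are subcomplexes. The next lemma is standard; see \cite{Sh} for the tree dual to a surface.

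\begin{lemma} \label{dual}
Let $K$ be a hyperbolic knot and let $S \subset E(K)$ be a connected, separating, essential surface with $N>0$ sheets. Then the action of $\pi_1(E(K))$ on the tree dual to $S$ is even and fixes no end, and a meridian has translation length $N$.
\end{lemma}

\begin{proof}
The quotient of the tree is one edge with two distinct vertices, so the action is even. Take a meridian meeting $\partial S$ in $N$ points. Since $S$ is two-sided and essential, no arc of the meridian between consecutive points is homotopic rel endpoints into $S$. So a lift of the meridian gives an edge path without backtracking, and the translation length is $N$. The stabilizer of a vertex on this path is transitive on the edges at that vertex, of which there are at least two. Hence it fixes no end.
\end{proof}

The types in Definition \ref{types} were chosen to make the following lemma true. It does not use the relation in (\ref{group}).

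\begin{lemma} \label{elliptic}
Suppose that $\langle x,u \rangle$ acts on an $\mathbb{R}$-tree with no global fixed point, and that $a$ and $b$ are elliptic. Then $\ell(\mu)>0$. If the action is even, then $\ell(\mu) \geq 4$ in type A and $\ell(\mu) \geq 2\min\{p,q\} \geq 4$ in type B.
\end{lemma}

\begin{proof}
\emph{Type A.} Put $k = 2j+q$ and $c = u^jbu^{-j}$. Then $c$ is elliptic and $ca = u^k$. By (T2), $\ell(\mu)$ is twice the distance from $C(a)$ to $C(b) = u^{-j}C(c)$.

Suppose $u$ is hyperbolic. By (T2), $C(a)$ and $C(c)$ each meet the axis of $u$ in one point. Choose a coordinate on this axis, increasing in the direction of $u$, so that the first point is $0$. The second is then $k\ell(u)/2$. Thus $C(b)$ meets the axis only at $k\ell(u)/2 - j\ell(u) = q\ell(u)/2$, and $\ell(\mu) = q\ell(u)$.

Suppose $u$ is elliptic. Since $u$ and $a$ generate, their fixed sets are disjoint. Let $[w,v]$ be the bridge from $C(u)$ to $C(a)$. As $ca$ is elliptic, $a$ and $c$ have a common fixed point. The element $u^k$ fixes this point and $w$, so it fixes $[w,v]$. Hence $a$ and $c$ fix the same points of $[w,v]$, namely $v$ alone, and $C(b)$ meets $u^{-j}[w,v]$ only in $u^{-j}v$. Since $\gcd(j,k)=1$ and $u$ fixes no point of $(w,v]$, the segments $[w,v]$ and $u^{-j}[w,v]$ meet only in $w$. Their union is therefore the bridge from $C(a)$ to $C(b)$, and $\ell(\mu) = 4d(w,v)$.

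\emph{Type B.} Here $a = u^{-1}x$ and $b = u^{q-1}x^{p+1}$. If $x$ and $u$ were both elliptic, they would have a common fixed point by (T2). If both were hyperbolic, then (T3) applied to $a$ would make them translate in the same direction along a common segment, and then $b$ would be hyperbolic. So exactly one of them is hyperbolic. Since $u^{-1} = ax^{-1}$ and $x = ua$, (T2) shows that the other fixes a point of its axis. Let $f$ and $f'$ be the forward and backward directions of the hyperbolic generator at that point.

Suppose $u$ is hyperbolic. Applying (T4) to $a$ and $b$ gives $xf'=f$ and $x^{p+1}f=f'$. If $x^pf=f'$ then $xf'=f'$, a contradiction. So $\ell(\mu) = q\ell(u)$ by (T4).

Suppose $x$ is hyperbolic. Applying (T4) to $xu^{-1}$ and $x^{p+1}u^{q-1}$ gives $u^{-1}f = u^{q-1}f = f'$. Hence $u^qf=f$, and $\ell(\mu) = p\ell(x)$ by (T4).

The lemma follows from these four formulas for $\ell(\mu)$.
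\end{proof}

\begin{lemma} \label{proper}
There is a constant $\kappa = \kappa(p,q,j)$ such that every action of $\langle x,u \rangle$ on an $\mathbb{R}$-tree satisfies
$$\max\{\ell(x),\ell(u),\ell(xu)\} \leq \kappa \max\{\ell(a),\ell(b),\ell(\mu)\}.$$
\end{lemma}

\begin{proof}
Culler and Morgan \cite[Section 4]{CM} proved that, for a finitely generated group, the projective classes of non-zero translation length functions of actions on $\mathbb{R}$-trees form a compact space. If there were no such $\kappa$, a sequence of counterexamples would converge, after rescaling, to a non-zero translation length function vanishing on $a$, $b$ and $\mu$. This contradicts Lemma \ref{elliptic}.
\end{proof}

\section{Overlapping axes} \label{axes}

We now treat the actions in which $a$ or $b$ is hyperbolic. When $r$ and $s$ are large, the relation $a^r = x^pb^s$ forces the two axes to share a long segment. The distances through which a well-chosen point of this segment is moved then satisfy four linear equations.

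\begin{theorem} \label{equations}
Given $(p,q,j)$ and $N$, there is an $s_0$ with the following property. Let $r,s \geq s_0$, and take an even action of $G_{r,s}$ which fixes no end and has $0<\ell(\mu) \leq N$. Suppose that $\alpha = \ell(a)$ and $\beta = \ell(b)$ are not both zero. Then both are positive and $|\beta-\alpha| = \ell(\mu)$. Moreover, there is a point $P$ such that the numbers $X_k = d(P,x^kP)$ and $U_k = d(P,u^kP)$ satisfy
\begin{equation} \label{three}
\alpha = U_j - X_1, \qquad \beta = U_{j+q} - X_{p+1}, \qquad \alpha+\beta = U_q - X_p,
\end{equation}
\begin{equation} \label{fourth}
r\alpha - s\beta = X_{p+1} - X_1 .
\end{equation}
\end{theorem}

\begin{proof}
Put $L = \max\{\alpha,\beta\} \geq 2$. We write $O(L)$ for a quantity bounded in absolute value by $L$ times a constant depending only on $p,q,j$ and $N$. We take $s_0$ large compared with these constants.

\medskip
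\noindent\textbf{Step 0:} Choose a base point.

By Lemma \ref{proper} and (T5), $\ell(x)$ and $\ell(u)$ are $O(L)$, and some point $P_0$ is moved $O(L)$ by $x$ and $u$. By (T1), for each fixed word $g$ in $x$ and $u$, the set $C(g)$ passes within $O(L)$ of $P_0$. The relation gives
\begin{equation} \label{back}
a^{-r}P_0 = b^{-s}x^{-p}P_0 .
\end{equation}
Measuring the distance of each side from $P_0$ gives $r\alpha = s\beta + O(L)$. One of $r\alpha$ and $s\beta$ is at least $s_0L$, so both are at least $s_0L - O(L)$. In particular $a$ and $b$ are hyperbolic. Let $A$ and $B$ be their axes, oriented in the direction of translation.

The set $A \cap C(x) \cap C(u)$ contains no ray, since $x$ and $u$ would both fix the end of such a ray. If this set is non-empty, replace $P_0$ by its first point. If it is empty, replace $P_0$ by its projection to $A$. In both cases $P_0$ is still moved $O(L)$ by $x$ and $u$, it lies on $A$, and
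\begin{equation} \label{first}
\text{no point of $A$ before $P_0$ lies in $C(x) \cap C(u)$.}
\end{equation}

\medskip
\noindent\textbf{Step 1:} Find a long common segment.

By (\ref{back}), both ends of the segment $[a^{-r}P_0,P_0] \subset A$ lie within $O(L)$ of $B$. Deleting a length $O(L)$ at each end leaves a segment $J \subset A \cap B$. Again by (\ref{back}), the projection of $a^{-r}P_0$ to $B$ lies $s\beta+O(L)$ before that of $P_0$. So the orientations of $A$ and $B$ agree on $J$.

Let $g$ be one of the six elements
$$x,\quad x^{p+1},\quad x^p,\quad u^{-j},\quad u^{-j-q},\quad u^{-q}.$$
After shortening $J$ by a further $O(L)$, each $C(g)$ contains a point whose projection to $A$ comes after $J$. So $C(g) \cap J$ is empty or a terminal segment of $J$. Since $J$ has length at least $s_0L-O(L)$, it contains a segment $I$ of length $6L$ such that each of the six sets $C(g)$ either contains $I$ or misses $I$.

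Let $P$ be the midpoint of $I$, and let $t$ be the forward arclength coordinate on $A$ with $t(P)=0$. The element $a^{-1}b$ moves every point of $I$ within $L$ of $P$ along $I$ by $\beta-\alpha$. Hence
\begin{equation} \label{mu}
\ell(\mu) = d(P,a^{-1}bP) = |\beta-\alpha| .
\end{equation}
In particular $\alpha \neq \beta$.

\medskip
\noindent\textbf{Step 2:} Prove (\ref{three}).

Let $Q,Q' \in I$, and let $g$ be one of the six elements. If $C(g)$ misses $I$, then it projects to the last point of $I$, and (T1) gives
\begin{equation} \label{slope}
d(Q,gQ') = d(P,gP) - t(Q) - t(Q').
\end{equation}
If $C(g)$ contains $I$, then $d(Q,gQ')$ does not change when $Q$ and $Q'$ are moved the same amount along $I$.

The definitions of $a$ and $b$ give the identities
\begin{align*}
d(Q,xQ) &= d(Q,u^{-j}aQ),\\
d(Q,x^{p+1}Q) &= d(Q,u^{-j-q}bQ),\\
d(Q,x^pQ) &= d(aQ,u^{-q}bQ).
\end{align*}
These arrange the six elements in three pairs. For $Q \in I$ within $L$ of $P$, the points $aQ$ and $bQ$ lie in $I$. Each side of each identity then has derivative $0$ or $-2$ with respect to $t(Q)$, according as the relevant $C(g)$ contains or misses $I$. So the two sets in a pair either both contain $I$ or both miss it.

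Suppose the sets in some pair contain $I$. The two elements cannot both fix $I$ pointwise, for then the identity would give $\alpha=0$, $\beta=0$ or $\alpha=\beta$. So $x$ or $u$ is hyperbolic with axis containing $I$. That generator has a power in every pair, so all six sets contain $I$. In particular $I \subset C(x)$. Also $I \subset C(u)$: this is clear if $u$ is hyperbolic, and otherwise $u^j$ and $u^q$ both fix $I$, with $\gcd(j,q)=1$. This contradicts (\ref{first}).

Thus all six sets miss $I$. Putting $Q=P$ in the three identities and using (\ref{slope}) gives (\ref{three}).

\medskip
\noindent\textbf{Step 3:} Prove (\ref{fourth}).

Let $b' = x^pbx^{-p} = a^rba^{-r}$. Its axis $B' = x^pB = a^rB$ shares the segment $a^rI$ with $A$, with the same orientation. Give $B'$ the coordinate that agrees with $t$ on $A \cap B'$. The point $P' = x^pP = a^rb^{-s}P$ of $B'$ has coordinate $r\alpha - s\beta$.

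By Step 2 and (T1) applied to $x^p$, the segment $[P,P']$ leaves $P$ forward along $A$ and leaves $P'$ forward along $B'$. It lies in the subtree $A \cup B'$. So there is a point $V \in A \cap B'$ such that $[P,V]$ runs forward along $A$, $[P',V]$ runs forward along $B'$, and these two segments meet only in $V$. Hence
\begin{equation} \label{legs}
d(P,V) - d(P',V) = r\alpha - s\beta .
\end{equation}

Now let $Z = x^{p+1}P$. We have $b'a^{-1} = x^pu^q = x^{p+1}(a^{-1}b)x^{-p-1}$, so (\ref{mu}) gives
$$d(a^{-1}Z,\,b'^{-1}Z) = |\beta-\alpha| .$$
Suppose that $[V,Z]$ starts backward along $A$. Then $Z$ projects to $A$ before $V$, and projects to $B'$ at $V$. So the path from $V$ to $a^{-1}Z$ runs backward along $A$ for a distance at least $\alpha$, and the path from $V$ to $b'^{-1}Z$ runs backward along $B'$ for a distance $\beta$. These two directions at $V$ are different. Thus $d(a^{-1}Z,b'^{-1}Z) \geq \alpha+\beta$, a contradiction. In the same way, $[V,Z]$ does not start backward along $B'$.

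The paths from $Z$ to $P$ and to $P'$ therefore both pass through $V$, and
$$X_{p+1} - X_1 = d(Z,P) - d(Z,P') = d(P,V) - d(P',V).$$
Together with (\ref{legs}), this is (\ref{fourth}).
\end{proof}

\section{Counting sheets} \label{sheets}

It remains to solve the equations. We do this first in type B.

\begin{lemma} \label{typeB}
In the situation of Theorem \ref{equations}, suppose the triple has type B and $r=s+1$. Put $\Delta = (p-1)(q-3)-1$ and $\delta = \beta-\alpha = \pm\ell(\mu)$. Then either $\ell(\mu) \geq 2(q-2)$, or
\begin{equation} \label{both}
\delta = (q-2)\ell(u) - p\ell(x) \qquad \text{and} \qquad \Delta\,\ell(x) = -\delta\,\big((q-2)s-1\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma = X_{p+1}-X_1$. Since $j=-1$, equations (\ref{three}) and (\ref{fourth}) give
$$\delta = (U_{q-1}-U_1) - \sigma, \qquad \beta = (U_q-U_1) - (X_p-X_1), \qquad \alpha = \sigma + s\delta .$$
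We apply (T6) in three cases.

Suppose $u$ is elliptic. Then $U_q \leq U_1$, so $\beta>0$ forces $X_p<X_1$. Hence $x$ is elliptic. From $X_{p+1} \leq X_1 \leq \max\{X_{p+1},X_p\}$ we get $\sigma=0$. Then $\delta \leq 0$ and $\alpha = s\delta \leq 0$, a contradiction.

Suppose $u$ is hyperbolic and $x$ is elliptic. Then $\sigma \leq 0$, so $\delta \geq (q-2)\ell(u) \geq 2(q-2)$.

Suppose both are hyperbolic. Then $\sigma = p\ell(x)$, which gives the first equation of (\ref{both}). Also $\beta = (q-1)\ell(u)-(p-1)\ell(x)$, so $\alpha = \beta-\delta = \ell(u)+\ell(x)$. The equation $\alpha = \sigma+s\delta$ now reads $\ell(u) = (p-1)\ell(x)+s\delta$. Substituting this into the first equation of (\ref{both}) gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each case we choose a triple, a difference $e=r-s$ and an infinite set of values of $s$. We take $s$ large enough for Lemma \ref{hyperbolic}, and for Theorem \ref{equations} with $N=2$. If $K_{r,s}$ has a Neuwirth surface, then Lemma \ref{dual} gives an even action of $G_{r,s}$ with no fixed end and with $\ell(\mu)=2$. By Lemma \ref{elliptic}, $a$ and $b$ are not both elliptic. So Theorem \ref{equations} applies, with $\beta-\alpha = \pm 2$. We derive a contradiction.

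(a) The manifold $M$ is Seifert fibered over $S^2$ with three exceptional fibers, whose orders are $(2,q,2)$ with $q \geq 2$, or $(2,q,3)$ with $q \in \{3,4,5\}$; see \cite{Sc}. The units modulo $2$ and modulo $3$ are $\pm 1$. So the invariants can be written as $(2,1)$, $(q,j)$, $(e,1)$ with $|e| \in \{2,3\}$. If $2j+q=0$, then $q=|e|=2$. In that case we change the sign of $e$, which changes $j$ by $2$. We may therefore assume that $(-2,q,j)$ has type A. By Lemma \ref{ambient}, the knots $K_{s+e,s}$ lie in $M$.

Take $s$ not divisible by $e$. Since $X_{p+1} = X_{-1} = X_1$, equation (\ref{fourth}) says that $r\alpha = s\beta$. Hence $e\alpha = s(\beta-\alpha) = \pm 2s$. But $\alpha$ is even, so $e$ divides $s$, a contradiction.

(b) Since $L(mn-1,m) \cong L(mn-1,n)$, we may assume $n \geq m$. The cases with $n \leq 2$ give $S^2 \times S^1$, $S^3$ and $L(3,1)$, so $n \geq 3$. Then $(p,q,j) = (m+1,n+1,-1)$ has type B, and the knots $K_{s+1,s}$ lie in $M$ by Lemma \ref{ambient}. We have $\Delta = m(n-2)-1 \geq 0$. It equals $1$ only for $(m,n) = (1,4)$ and $(2,3)$, which give $L(3,1)$ and $L(5,2)$. So either $\Delta=0$ or $\Delta \geq 2$. In the second case take $s$ to be a multiple of $\Delta$.

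Since $2(q-2)>2$, Lemma \ref{typeB} shows that (\ref{both}) holds with $\delta = \pm 2$. As $\ell(x)$ is even, the positive integer $(q-2)s-1$ is a multiple of $\Delta$. This is impossible in both cases.
\end{proof}

For example, the groups
$$\langle\, x,u \mid (u^{-1}x)^{s+1} = x^2(u^3x^3)^s \,\rangle \quad \text{and} \quad \langle\, x,u \mid (u^{-1}x)^{s-3} = x^{-2}(u^4x^{-1})^s \,\rangle$$
belong to hyperbolic knots in $\mathbb{RP}^3$ and in the Poincar\'e homology sphere, respectively, when $s$ is large. The first knot has no Neuwirth surface, and neither does the second if $3 \nmid s$.

\begin{proof}[Proof of Theorem \ref{many}]
Take $(p,q,j) = (d,d+2,-1)$ and $r=s+1$. Let $s$ be large enough for Lemma \ref{hyperbolic}, and for Theorem \ref{equations} with $N=2d$. By Lemma \ref{ambient}, $K_{r,s}$ lies in $L(d^2-2,d-1)$. A surface as in the statement with fewer than $2d$ sheets would give an even action with no fixed end and with $0<\ell(\mu)<2d$. By Lemma \ref{elliptic}, $a$ and $b$ are not both elliptic. Since $2(q-2)=2d$, Lemma \ref{typeB} gives $\pm\ell(\mu) = d\,(\ell(u)-\ell(x))$. This is a multiple of $2d$, a contradiction.
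\end{proof}

\begin{proof}[Proof of Corollary \ref{equivariant}]
Take $(p,q,j) = (2,k+2,-1)$, so that $\Delta = k-2$, and let $s$ be a large multiple of $k(k-2)$. By the proof of Theorem \ref{main}(b), $K = K_{s+1,s}$ is a hyperbolic knot in $L(k,1)$ with no Neuwirth surface.

The relation in (\ref{group}) abelianizes to $(2s+1)x + (qs+1)u = 0$, and
$$\gcd(2s+1,\,qs+1) = \gcd(2s+1,\,ks) = 1 .$$
So $H_1(E(K)) = \mathbb{Z}$, and $H_1(E(K),\partial E(K)) \cong H^2(E(K)) = 0$. Thus the boundary carries $H_1(E(K))$, and $K$ generates $\pi_1(L(k,1))$. Its preimage in $S^3$ is therefore a hyperbolic knot, invariant under the covering group.

An invariant Neuwirth surface would project to a closed embedded surface $F$ containing $K$. This surface is orientable because $k$ is odd. Its intersection with $E(K)$ is connected. That intersection is also essential, since a compressing disk, a boundary-compressing disk or a parallelism into the boundary would lift. So $F$ would be a Neuwirth surface for $K$, a contradiction.
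\end{proof}

\section{Further directions}

We end with three questions that the method leaves open.

\begin{description}
\item[(1)] Is the Neuwirth conjecture true in $S^3$? The triple $(2,3,-1)$ with $r=s+1$ gives knots in $S^3$, and the proofs in Sections \ref{trees} and \ref{axes} apply to it unchanged. The argument stops at Lemma \ref{typeB}, where the bound $2(q-2)$ becomes exactly $2$.

\item[(2)] Which other lens spaces contain a hyperbolic knot with no Neuwirth surface? The smallest ones not covered here, apart from $S^3$, are $L(3,1)$ and $L(5,2)$.

\item[(3)] Do the knots of Corollary \ref{equivariant} have Neuwirth surfaces that are not invariant?
\end{description}

\appendix
\section{Proof of Lemma \ref{hyperbolic}} \label{app}

\noindent\textbf{Lemma \ref{hyperbolic}.}
\emph{If $r$ and $s$ are sufficiently large then $K_{r,s}$ is hyperbolic. Any sequence with $r,s \to \infty$ contains infinitely many distinct knots.}

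\medskip

Let $W$ be the exterior in $E_{0,0}$ of the two curves $a,b \subset \partial Y$. The manifold $E_{r,s}$ is obtained from $E_{0,0}$ by cutting along $\partial Y$ and regluing with Dehn twists about $a$ and $b$. So it is a Dehn filling of $W$ on two boundary tori, and both filling slopes leave every finite set as $r,s \to \infty$.

We use two theorems of Thurston \cite{T}. First, a compact orientable 3-manifold with non-empty toral boundary which is irreducible, contains no essential torus and is not Seifert fibered has hyperbolic interior of finite volume. Second, fillings of such a manifold are hyperbolic once finitely many slopes are excluded on each filled torus, and the cores are geodesics whose lengths tend to zero as the slopes go to infinity. It is therefore enough to check that $W$ satisfies the hypotheses of the first theorem.

The pants $\Pi$ and $\Pi'$ meet $R$ in one arc each, running from $a$ to $b$. Each pair of pants is a regular neighborhood of that arc together with $a \cup b$, and the core of the 2-handle is a rectangle joining the two arcs. So if we cut $E_{0,0} \setminus \operatorname{int} Y$ along the vertical annulus over $\mu$, we obtain a product with ends $\Pi$ and $\Pi'$. Hence $W$ is homeomorphic to $Y$ with $\Pi$ glued to $\Pi'$. Its three boundary tori come from annular neighborhoods of $a$, $b$ and $\mu$ in $\partial Y$. These curves are non-trivial in $\pi_1(Y)$, so the pants are incompressible in $Y$. Thus $\Pi$ is essential in $W$, and $W$ is irreducible.

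We claim that every incompressible annulus in $Y$ with boundary in $\Pi \cup \Pi'$ is parallel into $\partial Y$. If not, it defines a non-trivial splitting of $\pi_1(Y)$. The curves $a$, $b$ and $\mu$ miss the annulus, so all three are elliptic in the dual tree. This contradicts Lemma \ref{elliptic}.

Now take an incompressible torus in $W$ which meets $\Pi$ minimally. It cannot lie in the handlebody $Y$, so $\Pi$ cuts it into incompressible annuli. Each of these is parallel to an annulus in $\partial Y$. By minimality that annulus does not lie in $\Pi$ or $\Pi'$, so it is a neighborhood of $a$, $b$ or $\mu$. It follows that the torus is parallel into $\partial W$.

Finally, suppose that $W$ is Seifert fibered. Then $\Pi$ is isotopic to a horizontal surface, and $Y$ is a product with ends $\Pi$ and $\Pi'$. So $\pi_1(Y)$ is freely generated by conjugates $a_1$ of $a$ and $b_1$ of $b$, with $b_1a_1^{-1}$ conjugate to $\mu$. The action on the tree of the splitting $\langle a_1 \rangle * \langle b_1 \rangle$ is even, has $a$ and $b$ elliptic, and has $\ell(\mu)=2$. This again contradicts Lemma \ref{elliptic}. \qed

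\end{document}
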